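\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=0pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Opt}{\mathrm{OPT}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Rate-Monotonic Multiprocessor Scheduling:\\ A $(6/5+\eps)$-Approximation and No Asymptotic PTAS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In rate-monotonic multiprocessor scheduling, periodic tasks have to be distributed among as few processors as possible.
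Each processor gives priority to tasks with shorter periods, and every job has to finish before its task releases the next one.
The problem was introduced by Dhall and Liu in 1978.
It has an asymptotic approximation scheme if the processors may be made slightly faster.
At the given speed, however, the best known asymptotic ratio has been $3/2$ since 2010, and it was not known whether an asymptotic approximation scheme exists.
We show that none exists: an asymptotic ratio of $1.005$ is impossible unless P$=$NP.
We also present a deterministic algorithm that, for every fixed $\eps>0$, runs in polynomial time and uses at most $(6/5+\eps)\Opt+\Oh_\eps(1)$ processors of the given speed.
This ratio is smaller than the integrality gap of the configuration LP.
The algorithm fixes the multiplicities of a constant number of configurations.
This leaves a set packing problem with quotas and sets of size at most five, which we approximate by local search.
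\end{abstract}

\section{Introduction}

We study the problem of assigning periodic real-time tasks to identical processors under fixed priorities.
There are $n$ tasks.
Task $i$ has an integral \emph{period} $p_i\geq 1$ and a rational \emph{running time} $c_i\in(0,p_i]$.
At each of the times $0,p_i,2p_i,\dots$ it releases a job of length $c_i$, which is due at the next release.
Its \emph{utilization} is $u_i=c_i/p_i$.
Each processor follows the preemptive \emph{rate-monotonic} rule: it always runs a pending job of a task with the shortest period, with ties broken by index.
A set of tasks is \emph{feasible} if it meets all its deadlines on one processor under this rule.
The goal is to partition the tasks into the minimum number $\Opt$ of feasible sets.
We call this problem \emph{rate-monotonic scheduling}.

The rate-monotonic rule is optimal among all fixed priority orders \cite{LL73}, so nothing changes if the priorities may be chosen freely.
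If all periods are equal, the problem is bin packing.
In general, whether a set of utilization between $\ln 2$ and $1$ is feasible depends on arithmetic relations between its periods, and arbitrarily fine rounding can destroy these relations.

\paragraph{Basic Concepts.}

An algorithm has \emph{asymptotic ratio} $\alpha$ if it runs in polynomial time and uses at most $\alpha\Opt+o(\Opt)$ processors.
An \emph{asymptotic PTAS} provides the asymptotic ratio $1+\eps$ for every fixed $\eps>0$.
It is an \emph{asymptotic FPTAS} if its running time and its additive term are also polynomial in $1/\eps$.
An algorithm uses \emph{resource augmentation} if its processors are faster than those of the optimum.
We write $\Oh_\eps(1)$ for quantities that are bounded in terms of $\eps$ alone.

We write $i\preceq k$ if $i=k$ or $i$ has higher priority than $k$.
The following two tests are due to Lehoczky, Sha and Ding \cite{LSD89} and to Bini, Buttazzo and Buttazzo \cite{BBB03}, respectively.

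\begin{theorem}\label{thm:tests}
Let $S$ be a set of tasks.
\begin{enumerate}
\item $S$ is feasible if and only if every $k\in S$ \emph{passes}, that is, there is a $t\in(0,p_k]$ with
\[ D_k(t):=\sum_{i\in S,\ i\preceq k}\ceil{t/p_i}\,c_i\ \leq\ t. \]
\item If $\prod_{i\in S}(1+u_i)\leq 2$, then $S$ is feasible.
\end{enumerate}
\end{theorem}

By (i), subsets of feasible sets are feasible, and a feasible set has utilization at most $1$.
In particular, the total utilization $U$ of the instance is at most $\Opt$.

\paragraph{Related Work.}

The task model goes back to Liu and Layland \cite{LL73}.
Dhall and Liu \cite{DL78} introduced the multiprocessor problem and gave constant ratios for variants of next fit and first fit.
Burchard, Liebeherr, Oh and Son \cite{BLOS95} reached the asymptotic ratio $7/4$ by grouping tasks whose periods nearly differ by powers of two.
Karrenbauer and Rothvo{\ss} \cite{KR10} added a matching step and obtained solutions with $(3/2+1/k)\Opt+9k$ processors for any $k$.
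To our knowledge, this is the best previous bound.

With resource augmentation much more is known.
Eisenbrand and Rothvo{\ss} \cite{ER08} showed how to find a solution with $(1+\eps)\Opt+1$ processors of speed $1+\eps$.
They also proved that there is no asymptotic FPTAS unless P$=$NP.
Chen \cite{Che16} gave constant speedup factors for tasks whose deadlines differ from their periods.

Ekberg and Yi \cite{EY17} showed that feasibility is NP-hard to decide already on one processor.
This excludes absolute ratios below $2$, but it does not exclude any asymptotic ratio.
Chen, Bansal, Chakraborty and von der Br\"uggen \cite{CBCB18} ruled out an asymptotic PTAS for the earliest-deadline-first rule when deadlines may be shorter than periods.
For our tasks, that rule leads to ordinary bin packing, which has an asymptotic PTAS \cite{FL81}.
Hence, these results leave every value between $1$ and $3/2$ possible as the asymptotic approximation threshold of rate-monotonic scheduling.

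\paragraph{Results and Methodology.}

We improve both ends of this interval.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$ there is a deterministic polynomial time algorithm for rate-monotonic scheduling that uses at most $(6/5+\eps)\Opt+\Oh_\eps(1)$ processors, without resource augmentation.
\end{theorem}

The algorithm is described in Section~\ref{sec:algorithm}.
We first reduce the instance to a constant number of item types, so that a processor can be described by one of constantly many configurations.
A configuration does not determine whether the tasks filling it are feasible.
However, removing one large task creates enough slack for all tasks of lower priority, and these can then be chosen by type.
We show that every difficult configuration can be handled in two ways.
Either we remove tasks at a rather high cost and choose everything else by type, or we pay at most a small cost and choose up to five tasks so that they pass the exact test.

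Using the second option as often as possible is a set packing problem with one quota for each configuration.
In Section~\ref{sec:packing} we approximate it by local search.
The quotas produce weights that we do not control, and the analysis moves these weights between a local and a global optimum by a message passing argument.

In Section~\ref{sec:hardness} we encode $3$-dimensional matching in the periods, using the Chinese remainder theorem.
This settles the question of an asymptotic PTAS.

\begin{theorem}\label{thm:hard}
Unless \textnormal{P}$=$\textnormal{NP}, there is no algorithm for rate-monotonic scheduling with asymptotic ratio $1.005$.
This holds even if all utilizations lie in $(0.3,1/3]$.
\end{theorem}

Several ingredients come from earlier work.
Merging tiny tasks, and representing much shorter periods by their utilization, are ideas of Eisenbrand and Rothvo{\ss} \cite{ER08}.
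Fixing the multiplicities of constantly many configurations and assigning the individual jobs in a separate combinatorial step is a technique from makespan minimization; see Jansen and Maack \cite{JM17}, where that step is a flow computation.
Creating slack by removing items, while treating pairs exactly, is known from vector bin packing \cite{BEK16,KMS23}.
Local search for set packing was analyzed by Hurkens and Schrijver \cite{HS89} and, with weights, by Arkin and Hassin \cite{AH98} and Berman \cite{Ber00}.
The trees in our analysis are computation trees of the kind used for belief propagation \cite{BSS08}.

\section{The Approximation Algorithm}\label{sec:algorithm}

We assume that $1/\eps$ is an integer and that $\eps\leq 10^{-5}$.
We prove the bound $(6/5+40\eps)\Opt+\Oh_\eps(1)$, from which Theorem~\ref{thm:main} follows by rescaling $\eps$.
We start with an outline, whose terms are defined in the paragraphs that follow.

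\begin{algorithm}\label{alg:main}
\
\begin{enumerate}
\item Set aside a few tasks and group the others into items of $\Oh_\eps(1)$ types.
\item Enumerate all plans, that is, all choices of multiplicities for the configurations. For each plan, perform steps (iii) to (v).
\item Find feasible heads for many copies of the critical configurations by local search.
\item Use a free treatment for all other copies, and fill the open slots greedily.
\item Put all remaining tasks on additional processors.
\item Return the best solution found.
\end{enumerate}
\end{algorithm}

\paragraph{Leftover Tasks.}

We begin with step (v), because it determines the price of removing a task from a processor.
Let
\[
\omega(v)=
\begin{cases}
1 & \text{if } v>1/2,\\
1/\floor{1/v} & \text{if } 1/21<v\leq 1/2,\\
21v/20 & \text{if } 0\leq v\leq 1/21.
\end{cases}
\]
This function is nondecreasing and satisfies
\begin{equation}\label{eq:omega}
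\omega(v)\leq 2v,\qquad
\omega(v)\leq 7v/6\ \text{ for } v\leq 1/6,\qquad
\omega(1/j)=1/j\ \text{ for } j=1,\dots,20.
\end{equation}
The next lemma combines the grouping of \cite{BLOS95} with harmonic packing \cite{LL85}.

\begin{lemma}\label{lem:leftover}
Any set $R$ of tasks can be partitioned in polynomial time into at most $\sum_{i\in R}\omega((1+\eps)u_i)+21/\eps$ feasible sets.
\end{lemma}
\begin{proof}
Write $p_i=2^{a_i}r_i$ with $a_i$ integral and $r_i\in[1,2)$.
Task $i$ belongs to class $b$ if $(1+\eps)^b\leq r_i<(1+\eps)^{b+1}$.
There are at most $1/\eps$ classes.

A set $S$ within class $b$ is feasible if $\sum_{i\in S}(1+\eps)u_i\leq 1$.
Indeed, let $p_i'=2^{a_i}(1+\eps)^b$, and for $k\in S$ let $t=p_k'\leq p_k$.
For $i\preceq k$ the ratio $t/p_i'$ is an integer.
Hence $\ceil{t/p_i}c_i\leq (t/p_i')c_i\leq(1+\eps)u_it$, and $k$ passes.

Now pack each class according to the values $v=(1+\eps)u_i$.
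Tasks with $v>1/2$ stay alone.
Those with $\floor{1/v}=j\in\{2,\dots,20\}$ are packed in groups of $j$.
The rest is packed by next fit, which fills all but one of its processors to more than $20/21$.
Each of these $21$ groups needs at most its total $\omega$-value plus one processor.
\end{proof}

\paragraph{Simplification of the Input.}

The \emph{cells} are the intervals $[(1+\eps)^\ell,(1+\eps)^{\ell+1})$ for $\ell=0,1,\dots$, up to the one containing the largest period.
A task lies in the cell that contains its period.
Let $W$ be the least integer with $(1+\eps)^W\geq 1/\eps$.
For $\beta\in(0,1]$ we define
\[
Z=\frac{3}{\beta},\qquad
\delta=\frac{\eps}{Z},\qquad
K=\frac{2Z}{\eps\delta},\qquad
\beta'=\frac{\eps\delta}{20WK}.
\]
Starting at $1$ and iterating the map $\beta\mapsto\beta'$ gives $1/\eps$ disjoint intervals $[\beta'U,\beta U)$.
For one of them, the cells whose utilization lies in the interval have total utilization at most $\eps U$.
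We fix this $\beta$ and set the tasks of these cells aside.
All of the above parameters and their inverses are in $\Oh_\eps(1)$.

A cell of utilization at least $\beta U$ is \emph{heavy}.
All other cells are \emph{light}, and now have utilization less than $\beta'U$.
We also set aside the tasks of all light cells whose index is within $W$ of the index of a heavy cell.
Their utilization is at most $2W\beta'U/\beta\leq\eps U$.

Each heavy cell forms a \emph{heavy zone}, and each maximal run of light cells forms a \emph{light zone}.
There are at most $Z$ zones, and we number them by increasing periods.
The left endpoint of a heavy zone $z$ is denoted by $q_z$.

We cut each light zone from left to right into \emph{blocks}, closing a block as soon as it has at least $W$ cells and utilization at least $\beta'U$.
Each of these blocks has utilization at most $W\beta'U$.
A heavy zone counts as one block.
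In total there are at most $1/\beta'+Z$ blocks.
Two periods with $W$ full cells between them differ by a factor of at least $1/\eps$.
This gives:

\begin{lemma}\label{lem:far}
Let $i$ be a remaining task in a light zone.
\begin{enumerate}
\item We have $p_i\leq\eps q_z$ for every later heavy zone $z$.
\item Let $j$ be a remaining task that lies in another zone, or in a block that is neither equal nor adjacent to the block of $i$. Then $p_i$ and $p_j$ differ by a factor of at least $1/\eps$.\qed
\end{enumerate}
\end{lemma}

Within each block we greedily merge the tasks with $u_i\leq\delta$ into \emph{bundles} of utilization in $(\delta,2\delta]$.
A remainder of at most $\delta$ per block is set aside.
Altogether, the tasks set aside have utilization at most $2\eps U+\Oh_\eps(1)$.

An \emph{item} is a bundle or a remaining task with $u_i>\delta$.
The \emph{size} $v$ of an item of utilization $u$ is $(1+\eps)u$ rounded up to a multiple of $\eps\delta$, so
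\[ (1+\eps)u\leq v\leq(1+2\eps)u. \]
The \emph{weight} of the item is $\omega(v)$.
Since $\omega$ is linear on $[0,1/21]$, the weight bounds the contribution of the item's tasks in Lemma~\ref{lem:leftover}.
The \emph{type} of an item consists of its zone and its size, and there are at most $K$ types.
Types and items of size at least $6\eps$ are \emph{large}, and the others are \emph{small}.
Every large item is a single task.

\paragraph{Configurations.}

For a zone $y$ and $t>0$, let $\lambda_y(t)=1$ if $y$ is light and $\lambda_y(t)=\ceil{t/q_y}q_y/t$ if $y$ is heavy.
For a nonnegative vector $x$ indexed by the zones, the \emph{load} of zone $z$ is
\[
\Lambda_z(x)=
\begin{cases}
\sum_{y\leq z}x_y & \text{if $z$ is light,}\\[2pt]
\min_{t\in[q_z/2,\,q_z]}\ \sum_{y\leq z}x_y\lambda_y(t) & \text{if $z$ is heavy.}
\end{cases}
\]
The minimum exists because each $\lambda_y$ is lower semicontinuous.
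The load is monotone and positively homogeneous in $x$.
Since $\lambda_y\geq 1$, decreasing an entry $x_y$ with $y\leq z$ by some amount decreases $\Lambda_z(x)$ by at least that amount.

\begin{lemma}\label{lem:necessary}
Let $S$ be a feasible set of remaining tasks, and let $x_y$ be its utilization in zone $y$.
Then $\Lambda_z(x)\leq 1+\eps$ for every zone $z$ with $x_z>0$.
\end{lemma}
\begin{proof}
For light $z$ this holds because $S$ has utilization at most $1$.
For heavy $z$, let $k$ be the task of lowest priority of $S$ in $z$.
Choose $t\leq p_k$ with $D_k(t)\leq t$, and put $t'=t/(1+\eps)<q_z$.
Every task $i$ of $S$ in a zone $y\leq z$ satisfies $u_i\lambda_y(t')t'\leq\ceil{t/p_i}c_i$.
This is clear for light $y$, and for heavy $y$ it follows from $q_y\leq p_i<(1+\eps)q_y$.
Hence $\sum_{y\leq z}x_y\lambda_y(t')\leq t/t'=1+\eps$.
Since $\lambda_y(2t')\leq\lambda_y(t')$, we may double $t'$ until it lies in $[q_z/2,q_z]$.
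\end{proof}

Let $C$ be a multiset of types.
We write $\Lambda_z(C)$ for the load of the vector of its total sizes per zone.
A zone is \emph{occupied} if it contains a member of $C$.
It is \emph{safe} for $C$ if it is unoccupied or $\Lambda_z(C)\leq 1-2\eps$.
The \emph{core} of $C$ consists of the members in the last unsafe zone and in all earlier zones.
It is empty if all zones are safe.
We call $C$ a \emph{configuration} if
\begin{enumerate}
\item its total size is at most $1+2\eps$,
\item $\Lambda_z(C)\leq 1+4\eps$ for every occupied zone $z$, and
\item all members of its core are large.
\end{enumerate}
A configuration has at most $2/\delta$ members, so there are $\Oh_\eps(1)$ configurations.
By (ii), \emph{deleting a large member from a configuration makes its zone and all later zones safe}.

A \emph{plan} specifies a number $n_C$ of copies of each nonempty configuration $C$, such that no type is used more often than there are items of that type.
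Its \emph{surplus} is the total weight of all items minus the total weight of the members of all copies.

\begin{lemma}\label{lem:plan}
There is a plan with $\sum_Cn_C\leq\Opt$ and surplus at most $29\eps\Opt$, for which the cores of all copies can be filled with pairwise disjoint feasible sets of tasks of the prescribed types.
\end{lemma}
\begin{proof}
Take an optimal solution and drop the tasks that were set aside.
For each processor and zone, remove the tasks that belong to bundles and regard their utilization as a budget.
Assign the bundles of the zone greedily within these budgets.
If a bundle is left over, every processor has less than $2\delta$ of its budget unused.
So the unassigned bundles have total utilization at most $2\delta Z\Opt=2\eps\Opt$.

No processor has gained utilization in any zone.
Hence its items have total size at most $1+2\eps$, and by Lemma~\ref{lem:necessary} all its occupied zones have load at most $(1+2\eps)(1+\eps)\leq 1+4\eps$.

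Next, remove small items from each processor in the order of their zones, until the removed size reaches $6\eps$ or no small item is left.
This removes a size of less than $12\eps$.
If $6\eps$ is reached, the zone of the last removed item and all later zones are safe, and the earlier zones contain no small items.
So in both cases the types of the remaining items form a configuration.
Its core is filled with tasks that shared a processor in the optimal solution.

The items that are not used have total size at most $((1+2\eps)2\eps+12\eps)\Opt$.
By \eqref{eq:omega}, their weight is at most $29\eps\Opt$.
\end{proof}

\paragraph{Patterns.}

A \emph{pattern} is a multiset of types that is split into a \emph{head} and a \emph{body}, such that all zones of the head precede all zones of the body, and all zones of the body are safe for the whole multiset.
We regard its members as slots for items of the respective types.
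Two items \emph{conflict} if they lie in equal or adjacent blocks of the same light zone.

\begin{lemma}\label{lem:fill}
Fill some or all slots of a pattern with distinct items.
If the tasks in the head form a feasible set and no two items in the body conflict, then the set of all these tasks is feasible.
\end{lemma}
\begin{proof}
The tasks in the head have the highest priorities, so they pass.
Let $k$ be a task in the body, and let $z$ be its zone.
Then the load of the pattern in $z$ is at most $1-2\eps$.

Suppose that $z$ is heavy.
Let $t\in[q_z/2,q_z]$ attain the minimum in the load, and note that $t\leq p_k$.
A task $i\preceq k$ in a heavy zone $y$ contributes at most $(1+\eps)u_i\lambda_y(t)t$ to $D_k(t)$.
A task $i\preceq k$ in a light zone contributes at most $u_i(t+p_i)\leq(1+2\eps)u_it$, by Lemma~\ref{lem:far}(i).
Utilizations are at most sizes, so $D_k(t)\leq(1+2\eps)(1-2\eps)t\leq t$.

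Suppose that $z$ is light, and let $t=p_k$.
By Lemma~\ref{lem:far}(ii), a task $i\preceq k$ outside the item of $k$ has $p_i\leq\eps t$ and contributes at most $(1+\eps)u_it$.
Hence every other item contributes at most $t$ times its size.
The same holds for the item of $k$ if it is a single task.
If it is a bundle of utilization $u$ and size $v$, it contributes at most $2ut\leq(v+2\delta)t$.
Thus $D_k(t)\leq(1-2\eps+2\delta)t\leq t$.
\end{proof}

A \emph{treatment} of a configuration $C$ is one of the following two operations.
\begin{itemize}
\item We delete some members and split the others into the head and the body of a pattern. The \emph{cost} is the weight of the deleted members.
\item We \emph{dissolve} $C$, that is, we delete all members and do not open a processor. The \emph{cost} is the weight of $C$ minus $1$.
\end{itemize}
In both cases, the number of opened processors plus the deleted weight equals $1$ plus the cost.
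A treatment is \emph{free} if it dissolves $C$ or if every way of filling its head gives a feasible set.

The next lemma uses the columns $k$, $f$ and $g$ of Table~\ref{tab:rows}.
The other columns are needed in Section~\ref{sec:packing}.

\begin{table}[ht]
\centering
\begin{tabular}{ccccccl}
\toprule
row & $k$ & $f$ & $g$ & $\kappa$ & $P=(f-\frac15)/\kappa$ & $\psi(\rho)=(\frac15-g+\kappa\rho)/k$\\
\midrule
1 & 2 & $1$    & $0$    & $1$   & $0.8$  & $1/10+\rho/2$\\
2 & 2 & $1/2$  & $1/8$  & $1$   & $0.3$  & $3/80+\rho/2$\\
3 & 3 & $1/2$  & $1/20$ & $1$   & $0.3$  & $1/20+\rho/3$\\
4 & 3 & $1/3$  & $1/8$  & $4/3$ & $0.1$  & $1/40+4\rho/9$\\
5 & 4 & $1/3$  & $1/15$ & $4/3$ & $0.1$  & $1/30+\rho/3$\\
6 & 4 & $0.26$ & $1/9$  & $2$   & $0.03$ & $1/45+\rho/2$\\
7 & 5 & $0.26$ & $1/11$ & $2$   & $0.03$ & $6/275+2\rho/5$\\
\bottomrule
\end{tabular}
\caption{The seven kinds of critical configurations.}
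\label{tab:rows}
\end{table}

\begin{lemma}\label{lem:cases}
Every configuration has a free treatment of cost at most $1/5$, or there is a row of Table~\ref{tab:rows} such that the configuration has both
\begin{enumerate}
\item a free treatment of cost at most $f$, and
\item a treatment of cost at most $g$ whose head consists of between $1$ and $k$ members of the core.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_m$ be the core in the order of the zones.
Let $v_1,\dots,v_m$ be the sizes, and put $v_i=0$ for $i>m$.

For $k\leq m$ we define the treatment \emph{cutting at $k$}.
If $k=m$, we delete nothing and take the core as the head.
If $k<m$, we delete $e_{k+1}$ and take the members in the zones before that of $e_{k+1}$ as the head.
In both cases we get a pattern whose head is contained in $\{e_1,\dots,e_k\}$, at cost $\omega(v_{k+1})$.

If $m\leq 1$, cutting at $m$ is free and has cost $0$.
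By Theorem~\ref{thm:tests}(ii), the same is true if $\prod_{i\leq m}(1+v_i)\leq 2$.
Otherwise, let $h$ be minimal with $\prod_{i\leq h}(1+v_i)>2$.
Let $\mu=\min_{i\leq h}v_i$, and let $r$ be the total size of all members of the configuration other than $e_1,\dots,e_h$.
If $\mu>1/h$, then $r<2\eps$ and hence $m=h$.
In particular, $h\geq 2$.
By the inequality of arithmetic and geometric means, $v_1+\dots+v_h>h(2^{1/h}-1)$.
Therefore
\[ r<0.172\ \text{ if } h=2,\qquad r<0.221\ \text{ if } h=3. \]

The treatment \emph{trimming} deletes a member of size $\mu$ among $e_1,\dots,e_h$, and takes the remaining members in the zones before that of $e_h$ as the head.
This gives a pattern.
Its head is contained in $\{e_1,\dots,e_{h-1}\}$, so trimming is free by Theorem~\ref{thm:tests}(ii).
Its cost is $\omega(\mu)$.
We are done if $\mu\leq 1/5$.
Otherwise $h\leq 5$, and $\mu\leq(1+2\eps)/h\leq 1/(h-1)$.

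In each of the following cases we name a row and cut at its value $k$.
The free treatment is trimming unless stated otherwise.
The costs follow from \eqref{eq:omega}.
If the head of the cut is empty, then the cut is itself free and has cost at most $1/8$.

\emph{Case $h=2$.}
If $\mu>1/2$, then $m=2$ and row 1 applies.
Otherwise row 2 applies if $v_3\leq 1/8$.
If $v_3>1/8$, then $v_4<0.172-0.125<1/20$ and row 3 applies.

\emph{Case $h=3$.}
If $\mu>1/3$, then $m=3$ and row 3 applies.
Otherwise row 4 applies if $v_4\leq 1/8$, and row 5 applies if $v_4>1/8$ and $v_5\leq 1/15$.

It remains to consider $v_4>1/8$ and $v_5>1/15$, where we use row 6.
We have $v_5<0.221-0.125<1/9$, as required.
If $\mu\leq 1/4$, trimming costs at most $1/4$.
If $\mu>1/4$, we dissolve the configuration.
Here $v_1+v_2+v_3<1+2\eps-1/8-1/15<0.81$, so each of these three sizes is below $1/3$.
Every other member has size less than $0.221-1/15<1/6$.
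The cost is therefore at most $3\cdot\frac13+\frac76\cdot 0.221-1<0.26$.

\emph{Case $h=4$.}
If $\mu>1/4$, then $m=4$ and row 5 applies.
Otherwise row 6 applies if $v_5\leq 1/9$.
If $v_5>1/9$, then $v_6<1+2\eps-4/5-1/9<1/11$ and row 7 applies.

\emph{Case $h=5$.}
Since $\mu>1/5$, we have $m=5$ and row 7 applies.
\end{proof}

We call a configuration \emph{critical} if it has no free treatment of cost at most $1/5$ among those constructed in this proof.
For each critical configuration we fix its row and its two treatments, and we call the one in (ii) \emph{exact}.

\paragraph{Filling the Slots.}

Consider the following problem, which we call \emph{set packing with quotas}.
We are given a set $J$ of colors.
Each color $j$ has a row of Table~\ref{tab:rows} with entries $k_j,f_j,g_j$, an integral quota $n_j\geq 0$, and an explicit family of nonempty sets with at most $k_j$ elements each.
A \emph{packing} is a collection of pairwise disjoint colored sets from these families.
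Let $N=\sum_jn_j$.
In Section~\ref{sec:packing} we prove:

\begin{theorem}\label{thm:quota}
For fixed $\eps$, one can compute a packing with $b_j\leq n_j$ sets of each color $j$, in time polynomial in $N$ and the input size, such that the following holds.
If there is a packing with exactly $n_j$ sets of each color, then
\[
\sum_{j\in J}\big(g_jb_j+f_j(n_j-b_j)\big)\ \leq\ (1/5+4\eps)N+|J|\cdot\Oh_\eps(1).
\]
\end{theorem}

Given a plan, we use the critical configurations as colors and their multiplicities as quotas.
The family of $C$ consists of all feasible sets of large items whose types form the head of the exact treatment of $C$.
We apply Theorem~\ref{thm:quota}.
Then $b_C$ copies of $C$ receive the exact treatment, and their heads are filled with the computed sets.
All other copies in the plan receive their free treatment.

The open slots are now filled one at a time.
A head slot receives any unused item of its type.
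Such an item exists by the definition of a plan.
A body slot receives an unused item of its type that conflicts with no item already in this body.
If there is no such item, the slot stays empty and we call its type \emph{stuck}.
Finally, Lemma~\ref{lem:leftover} is applied to the unused items and the tasks that were set aside.

\paragraph{Analysis.}

By Lemmas~\ref{lem:leftover} and~\ref{lem:fill}, every plan leads to a feasible solution.
We bound the number of processors for the plan of Lemma~\ref{lem:plan}.
For this plan all quotas can be met, because the heads of the exact treatments are contained in the cores.
By Lemma~\ref{lem:cases} and Theorem~\ref{thm:quota}, the number of opened processors plus the weight of all deleted members is at most $(6/5+4\eps)\Opt+\Oh_\eps(1)$.

The unused items of types that are not stuck are accounted for by the deleted members and by the surplus, which is at most $29\eps\Opt$.
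When a type first becomes stuck, all its unused items lie in at most $3\cdot 2/\delta$ blocks of a light zone.
Each such block has utilization at most $W\beta'U$, and the weight of an item is at most three times its utilization.
So the unused items of all stuck types have weight at most $18KW\beta'U/\delta\leq\eps U$.
The tasks that were set aside contribute at most $5\eps U+\Oh_\eps(1)$ in Lemma~\ref{lem:leftover}.
Since $U\leq\Opt$, the solution has at most
\[ (6/5+40\eps)\Opt+\Oh_\eps(1) \]
processors.

There are polynomially many cells and $(n+1)^{\Oh_\eps(1)}$ plans, and each family has $\Oh(n^5)$ candidate sets.
It remains to compare loads with rational thresholds, and to test sets of at most five tasks for feasibility.
In both conditions we replace each term $\ceil{t/p}$ by an integral variable $\xi$ with $\xi p\geq t$.
In the second condition we may also replace $t>0$ by $t\geq c_k$.
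This gives mixed integer linear programs with $\Oh_\eps(1)$ integral variables.
Lenstra \cite{Len83} showed that such programs are solvable in polynomial time for any fixed number of integral variables.
Hence Theorem~\ref{thm:main} follows from Theorem~\ref{thm:quota}.

\section{Set Packing with Quotas}\label{sec:packing}

In this section we prove Theorem~\ref{thm:quota}.
We index the entries $\kappa$, $P$ and $\psi$ of Table~\ref{tab:rows} by colors, and also by colored sets.
The proof has three steps.
First we show that the local search ends in a packing that is almost locally optimal for certain weights.
Then we redistribute these weights.
Lastly, we use the numbers in the table to charge a packing that meets all quotas to the computed one.

\paragraph{Local Search.}

Let $s=16^{1/\eps}$ and $M=30s^2/\eps$.
For a packing with $b_j$ sets of color $j$ we define the potential
\[
\Phi=\sum_{j\in J}\sum_{i=1}^{b_j}\pi_j(i),
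\qquad\text{where}\quad
\pi_j(i)=P_j\cdot\min\Big\{1,\max\Big\{0,\frac{n_j-i}{M}\Big\}\Big\}.
\]
So a set of color $j$ is worth $P_j$ while the quota is far away, and its worth falls slowly to zero near the quota.

\begin{algorithm}
Start with the empty packing, and repeat the following while possible.
\begin{enumerate}
\item Find at most $s$ pairwise disjoint colored sets such that $\Phi$ increases when they are inserted and the sets meeting them are deleted. Perform this exchange.
\item Delete sets of colors that exceed their quota, until no quota is exceeded.
\end{enumerate}
\end{algorithm}

Step (ii) does not change $\Phi$.
The potential is a multiple of $1/(100M)$ and at most $N$, so the running time is polynomial.
Let $A$ be the resulting packing, with $b_j$ sets of color $j$.
Let $O$ be a packing with exactly $n_j$ sets of color $j$.
Then $|A|\leq|O|=N$.

We form a bipartite graph on disjoint copies of $O$ and $A$, in which $o\in O$ and $a\in A$ are adjacent if they intersect.
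Neighborhoods are denoted by $\Gamma$.
A set of color $j$ has degree at most $k_j\leq 5$.
We give every set of color $j$ the weight $w_j=\pi_j(b_j)\leq P_j$.

\begin{lemma}\label{lem:local}
For $o\in O$ let $w'(o)=\max\{0,w(o)-\eps\}$.
Then $w'(X)\leq w(\Gamma(X))$ for all $X\subseteq O$ with $|X|\leq s$.
\end{lemma}
\begin{proof}
We may assume that $X$ is nonempty and that $w'$ is positive on $X$.
Deleting $\Gamma(X)$ and inserting $X$ consists of at most $6s$ single changes.
Each of them changes $\Phi$ by $\pm\pi_j(i)$ for some $i$ with $|i-b_j|\leq 5s$, and then $|\pi_j(i)-w_j|\leq 5s/M$.
The exchange does not increase $\Phi$, so $w(X)-w(\Gamma(X))\leq 30s^2/M=\eps$.
Finally, $w'(X)\leq w(X)-\eps$.
\end{proof}

\paragraph{Redistribution of the Weights.}

For a list of nonnegative numbers, let $L$ denote their sum minus their maximum, with $L=0$ for the empty list.

\begin{lemma}\label{lem:transfer}
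There are nonnegative numbers $\sigma(o,a)$ for the edges and $\rho(a)$ for $a\in A$ with
\[ \rho(a)+\sum_{o\in\Gamma(a)}\sigma(o,a)=w(a)\qquad\text{for all } a\in A, \]
such that $w(O)\leq\sum_{o\in O}T(o)+2\eps N$, where
\[
T(o)=\min\Big\{P_o,\ \sum_{a\in\Gamma(o)}\sigma(o,a)+L\big((\rho(a))_{a\in\Gamma(o)}\big)\Big\}.
\]
\end{lemma}
\begin{proof}
We define numbers on the edges by $\sigma_0=0$ and
\begin{equation}\label{eq:messages}
\sigma_{t+1}(o,a)=\max\Big\{0,\ w'(o)-\sum_{a'\in\Gamma(o)\setminus\{a\}}\Big(w(a')-\sum_{o'\in\Gamma(a')\setminus\{o\}}\sigma_t(o',a')\Big)\Big\}.
\end{equation}
By induction, $\sigma_t$ is nondecreasing in $t$.
We claim that
\begin{equation}\label{eq:claim}
\sum_{o\in\Gamma(a)}\sigma_t(o,a)\leq w(a)\qquad\text{for all } a\in A \text{ and } t\leq 1/\eps.
\end{equation}

To prove this, we unfold \eqref{eq:messages} into a tree whose nodes are copies of vertices.
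The \emph{value} of such a tree is the total $w'$-weight of its copies from $O$ minus the total $w$-weight of its copies from $A$.
Each positive $\sigma_t(o,a)$ is the value of the following tree.
The root is a copy of $o$, and it has one child for each $a'\in\Gamma(o)\setminus\{a\}$.
Below this child we attach the trees of all positive $\sigma_{t-1}(o',a')$ with $o'\neq o$.

Now attach the trees of all positive $\sigma_t(o,a)$, for $o\in\Gamma(a)$, to a copy of $a$.
The resulting tree has value $\sum_o\sigma_t(o,a)-w(a)$.
It contains at most $5(1+16+\dots+16^{t-1})\leq s$ copies of vertices from $O$.
Let $x(\cdot)$ count the copies of each vertex.
Each copy of a vertex $o'\in O$ is adjacent to one copy of every $a'\in\Gamma(o')$, and each copy of $a'$ is adjacent to at most one copy of $o'$.
Hence $x(a')\geq x(o')$ for every edge of the graph.
With $X_i=\{o'\in O: x(o')\geq i\}$, the value of the tree is therefore at most
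\[ \sum_{i\geq 1}\big(w'(X_i)-w(\Gamma(X_i))\big). \]
By Lemma~\ref{lem:local}, no term of this sum is positive.
This proves \eqref{eq:claim}.

By \eqref{eq:claim}, the sum of $\sigma_{1/\eps}$ over all edges is at most $N$.
So there is a $t<1/\eps$ for which $\sigma_{t+1}-\sigma_t$ sums to at most $\eps N$.
We put $\sigma=\sigma_t$ and $\rho(a)=w(a)-\sum_o\sigma(o,a)\geq 0$.

If $o$ has no neighbor, then $w'(o)=0$ by Lemma~\ref{lem:local}.
Otherwise, let $a$ be a neighbor with maximum $\rho(a)$, and let $\Delta(o)=\sigma_{t+1}(o,a)-\sigma_t(o,a)$.
Then \eqref{eq:messages} gives
\[
w'(o)\leq\Delta(o)+\sigma(o,a)+\sum_{a'\in\Gamma(o)\setminus\{a\}}\big(\rho(a')+\sigma(o,a')\big).
\]
Since also $w'(o)\leq P_o$, we get $w(o)\leq T(o)+\Delta(o)+\eps$.
Summing over $O$ completes the proof.
\end{proof}

\paragraph{Charging.}

We need one elementary inequality.

\begin{lemma}\label{lem:numbers}
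Let $k\geq 3$, $P>0$ and $\ell(\rho)=\min\{\frac{k-1}{k}\rho,\ \frac P6+\frac\rho3\}$.
For $d\leq k$ and $\rho_1,\dots,\rho_d\geq 0$ we have $\sum_i\ell(\rho_i)\geq\min\{P,L(\rho_1,\dots,\rho_d)\}$.
\end{lemma}
\begin{proof}
This is clear for $d\leq 1$.
Let $\rho_1\geq\rho_2\geq\dots\geq\rho_d$.
We may lower $\rho_1$ to $\rho_2$, since this does not change $L$.
If $\ell(\rho_2)=\frac{k-1}{k}\rho_2$, then the same formula holds for all $\rho_i$, and the sum is at least $\frac{d-1}{d}\sum_i\rho_i\geq L$.

Otherwise $\ell(\rho_1)+\ell(\rho_2)=P/3+2\rho_2/3$.
If $d\geq 3$ and $\rho_3\geq P/2$, each of the first three terms is at least $P/3$.
In the remaining case $\ell(\rho_i)\geq 2\rho_i/3$ for all $i\geq 3$, and the sum is at least $P/3+2L/3\geq\min\{P,L\}$.
\end{proof}

\begin{lemma}\label{lem:charge}
Every $o\in O$ satisfies
\[ Q(o):=\sum_{a\in\Gamma(o)}\big(\psi_a(\rho(a))+\kappa_a\sigma(o,a)\big)\ \geq\ \kappa_oT(o). \]
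\end{lemma}
\begin{proof}
We have $0\leq\rho(a)\leq P_a$.
On the respective interval $[0,P]$, the functions in Table~\ref{tab:rows} have the following properties.
\begin{enumerate}[label=(\alph*)]
\item In rows 4 to 7, $\psi(\rho)\geq\min\{\rho,\ 1/45+4\rho/9\}$.
\item In all rows, $\psi(\rho)\geq\rho/2$ and $\psi(\rho)\geq\min\{2\rho/3,\ 1/20+\rho/3\}$.
\item In all rows, $\psi(\rho)\geq\alpha+\frac25\min\{\rho,0.1\}$, where $\alpha=0.0375$ in rows 1 to 3 and $\alpha=0.02$ otherwise.
\end{enumerate}
For (a), rows 4 and 5 dominate the second term, and rows 6 and 7 dominate the first.
For these four rows, (a) implies $\psi(\rho)\geq 2\rho/3$ and hence (b).
In the minimum in (b), rows 1 and 3 dominate the second term, and row 2 dominates the average of both terms.
The remaining claims follow by comparing linear functions at the endpoints of their intervals.

Let $d=|\Gamma(o)|$ and $T=T(o)$.
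For $d=0$ we have $T=0$, so let $d\geq 1$.

\emph{Row 1.}
Here $d\leq 2$, so $L$ is at most half of the sum of the $\rho(a)$.
The claim follows from $\psi(\rho)\geq\rho/2$ and $\kappa_a\geq 1$.

\emph{Rows 2 and 3.}
We use (b), the bound $\kappa_a\geq 1$, and Lemma~\ref{lem:numbers} with $k=3$ and $P=0.3$.

\emph{Rows 4 and 5, with all neighbors in rows 4 to 7.}
Here $\kappa_a\geq 4/3$ for all neighbors.
By (a) we have $\psi_a\geq\frac43\ell$, where $\ell$ is the function of Lemma~\ref{lem:numbers} for $k=4$ and $P=0.1$.
That lemma gives the claim.

In the remaining cases we have $T\leq P_o\leq 0.1$, and we use (c).
Let $\bar\rho(a)=\min\{\rho(a),0.1\}$, and let $\bar L$ be the value of $L$ for these numbers.
Then $\bar L\geq\min\{L,0.1\}$, and so $T\leq\sum_a\sigma(o,a)+\bar L$.
For $d\geq 2$ we also have $\sum_a\bar\rho(a)\geq\frac{d}{d-1}\bar L$.
Therefore
\begin{equation}\label{eq:rough}
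Q(o)\geq\alpha_a+\kappa_aT\ \text{ if } \Gamma(o)=\{a\},
\qquad
Q(o)\geq\sum_{a\in\Gamma(o)}\alpha_a+\frac{2d}{5(d-1)}\,T\ \text{ if } d\geq 2.
\end{equation}

\emph{Rows 4 and 5, with a neighbor in rows 1 to 3.}
For $d=1,2,3,4$, we obtain from \eqref{eq:rough} the lower bounds
\[ 0.0375+T,\qquad 0.0575+\tfrac45T,\qquad 0.0775+\tfrac35T,\qquad 0.0975+\tfrac{8}{15}T. \]
Each of them is at least $\frac43T$ for $T\leq 0.1$.

\emph{Rows 6 and 7.}
Here $T\leq 0.03$.
For $d=1$ we obtain $0.0375+T$, $0.02+\frac43T$ or $0.02+2T$.
For $d=2$ we obtain at least $0.04+\frac45T$, and for $d\geq 3$ at least $0.06$.
Each of these bounds is at least $2T$.
\end{proof}

\paragraph{Analysis.}

A set $a\in A$ has at most $k_a$ neighbors, and $\psi_a\geq 0$.
Its total contribution to $\sum_oQ(o)$ is therefore at most
\[ k_a\psi_a(\rho(a))+\kappa_a\sum_{o\in\Gamma(a)}\sigma(o,a)=\tfrac15-g_a+\kappa_aw(a). \]
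The proof of Lemma~\ref{lem:transfer} bounds each $w(o)-T(o)$ by a nonnegative error, and these errors sum to at most $2\eps N$.
With Lemma~\ref{lem:charge} and $\kappa_o\leq 2$ we get
\begin{equation}\label{eq:sum}
\sum_j\kappa_jw_jn_j\leq\sum_j\big(\tfrac15-g_j+\kappa_jw_j\big)b_j+4\eps N.
\end{equation}
If $n_j-b_j\geq M$, then $\kappa_jw_j=\kappa_jP_j=f_j-1/5$.
Hence every color satisfies
\[ (f_j-\tfrac15)(n_j-b_j)\leq\kappa_jw_j(n_j-b_j)+M. \]
Summing this over $j$ and applying \eqref{eq:sum} yields
\[ \sum_j\big(g_jb_j+f_j(n_j-b_j)\big)\leq(\tfrac15+4\eps)N+M|J|. \]
This proves Theorem~\ref{thm:quota}, and with it Theorem~\ref{thm:main}.

\section{Hardness of Approximation}\label{sec:hardness}

An instance of $3$-dimensional matching consists of disjoint sets $X,Y,Z$ with $q$ elements each and a set of triples from $X\times Y\times Z$.
Let $\nu$ be the maximum number of pairwise disjoint triples.
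We use the following result of Chleb\'ik and Chleb\'ikov\'a \cite{CC06,CC09}, in the form stated by Ray \cite{Ray21}.

\begin{theorem}\label{thm:cc}
It is NP-hard to distinguish $\nu\geq 0.979338843\,q$ from $\nu\leq 0.9690082645\,q$, even if every element occurs in exactly two triples.
\end{theorem}

\paragraph{Construction.}

We create one task for each element.
The elements $i\in X\cup Y$ receive the first $2q$ primes $p_i\geq 11$ as periods, and the running times $c_i=p_i/3$.
Let $\Pi$ be the product of these primes.

For $z\in Z$ and $i\in X\cup Y$ we define an offset $d_{z,i}$ as follows.
\begin{itemize}
\item If the two triples containing $z$ share no further element, the other two elements of the first triple get offset $1$, and those of the second get offset $4$.
\item If they share a further element, this element gets offset $2$, and their two remaining elements get the offsets $1$ and $4$.
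\item All other elements get offset $9$.
\end{itemize}
Inspecting these values shows that, for distinct $i,j\in X\cup Y$,
\begin{equation}\label{eq:offsets}
\{i,j,z\}\text{ is a triple}\iff d_{z,i}+d_{z,j}\leq 3\min\{d_{z,i},d_{z,j},4\}.
\end{equation}
We number the elements of $Z$ by $1,\dots,q$.
By the Chinese remainder theorem, for each $z$ there is an integer $B_z$ with
\[
(10q+2z)\Pi\leq B_z<(10q+2z+1)\Pi
\qquad\text{and}\qquad
p_i\mid B_z+d_{z,i}\ \text{ for all } i\in X\cup Y.
\]
Task $z$ has period $p_z=B_z+4$ and running time $c_z=B_z/3$.
The construction takes polynomial time, and all utilizations lie in $(0.3,1/3]$.

\begin{lemma}\label{lem:triples}
The feasible sets are exactly the sets of at most two tasks and the triples of the matching instance.
\end{lemma}
\begin{proof}
Any two tasks are feasible by Theorem~\ref{thm:tests}(ii), and any four have utilization greater than $1$.
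A set of three tasks is thus feasible if and only if its task $k$ of lowest priority passes.
Tasks from $Z$ have lower priority than all others.
We distinguish cases by their number.

\emph{No task from $Z$.}
For $t\leq p_k$, each of the three tasks contributes at least $t/3$ to $D_k(t)$.
Equality for all of them would require that $t=p_k$ is a multiple of the two other primes.
So $k$ does not pass.

\emph{One task $k=z$ from $Z$.}
Let $i,j$ be the other tasks, and let $r_i(t)=\ceil{t/p_i}p_i-t\geq 0$.
The condition $D_z(t)\leq t$ reads
\[ r_i(t)+r_j(t)\leq t-B_z. \]
So only values $t=B_z+\tau$ with $0\leq\tau\leq 4$ are relevant.
If $\tau>d_{z,i}$, then $r_i(t)=p_i+d_{z,i}-\tau>4$ and the condition fails.
If $\tau\leq d_{z,i}$, then $r_i(t)=d_{z,i}-\tau$.
The same holds for $j$.
Hence $z$ passes if and only if $d_{z,i}+d_{z,j}\leq 3\tau$ for some $\tau\leq\min\{d_{z,i},d_{z,j},4\}$.
By \eqref{eq:offsets}, this means that $\{i,j,z\}$ is a triple.

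\emph{At least two tasks from $Z$.}
Let $z$ be the one with the shortest period.
Every other task $z'\in Z$ in the set has $B_{z'}>B_z+\Pi>B_z+8$.
If $t\leq p_z$, the task other than $z$ and $k$ contributes at least $t/3$, and so $D_k(t)\geq(B_z+B_k+t)/3>t$.
If $t>p_z$, then $z$ contributes at least $2B_z/3$, and each of the other two tasks at least $B_z/3$.
Thus
\[ D_k(t)\geq\tfrac43(10q+2)\Pi>(12q+1)\Pi+4>p_k. \]
So $k$ does not pass.
\end{proof}

\paragraph{Analysis.}

By Lemma~\ref{lem:triples}, an optimal solution takes a maximum matching and pairs up the remaining tasks.
Hence
\[ \Opt=\nu+\ceil{(3q-3\nu)/2}=\ceil{(3q-\nu)/2}. \]
In the two cases of Theorem~\ref{thm:cc} we get $\Opt\leq 1.01034\,q+1$ and $\Opt\geq 1.01549\,q$, respectively.
Since $1.005\cdot 1.01034<1.0154$, an algorithm with asymptotic ratio $1.005$ distinguishes these cases for all sufficiently large $q$.
Instances with bounded $q$ can be solved by enumeration.
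This proves Theorem~\ref{thm:hard}.

\begin{remark}
The configuration LP, which covers the tasks fractionally by feasible sets, has asymptotic integrality gap at least $4/3$.
Take $r$ distinct primes, and for each of them three tasks with this period and utilization $1/2$.
As in the first case of Lemma~\ref{lem:triples}, two of these tasks are feasible together exactly if their periods agree.
So $\Opt=2r$, while the LP has value $3r/2$.
Hence the ratio of Theorem~\ref{thm:main} cannot be proved against the value of this LP.
\end{remark}

\section{Conclusion}

We showed that rate-monotonic scheduling has no asymptotic PTAS unless P$=$NP, and we lowered the best asymptotic ratio from $3/2$ to $6/5+\eps$.
We close with three questions.

\paragraph{The Approximation Threshold.}

We have not determined the best possible ratio, which lies between $1.005$ and $6/5$ unless P$=$NP.
Both bounds come from set packing, so progress on that problem might improve either of them.
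A second possible source of improvement is Lemma~\ref{lem:cases}, since we never reuse the space that a deleted task leaves behind.

\paragraph{Running Time.}

The exponent of the running time and the additive term grow very quickly in $1/\eps$, and we did not try to optimize them.
The algorithm of \cite{KR10} runs in time $\Oh(n^2)$.
It would be useful to have a ratio below $3/2$ at a comparable speed.

\paragraph{Shorter Deadlines.}

Our algorithm relies on the fact that a task of small utilization is cheap to schedule elsewhere.
This fails if deadlines may be much shorter than periods.
Theorem~\ref{thm:hard} carries over to that more general model, but our proof of Theorem~\ref{thm:main} does not.

\end{document}
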